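\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Skew fields of differential operators]
{Hochschild cohomology of skew fields of differential operators}
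\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hochschild cohomology of the ring $D(X)$ of differential operators on a
smooth affine variety is the de Rham cohomology of $X$. We study the
Hochschild cohomology of the skew field of fractions $Q_X$ of $D(X)$. For a
curve we compute it completely, in terms of simple modules and their
extensions. In particular, we find all derivations and all first order
deformations of the first Weyl skew field. In any dimension we determine
which deformations of $D(X)$ become trivial over $Q_X$, and we prove that
$Q_X$ has obstructed deformations if and only if $\dim X\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected affine variety over $\C$ of dimension
$n\geq 1$. The ring $D(X)$ of differential operators is a noetherian domain,
so it has a skew field of fractions $Q_X$. For $X=\mathbb A^n$ this is the
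Weyl skew field of Gelfand and Kirillov \cite{GK}. For $n=1$ one obtains one
of the families in Artin's list of function fields of noncommutative surfaces
\cite{Ar}.

Derivations and deformations of the ring $D(X)$ are well understood, because
$$HH^i(D(X))=H^i(X^{an},\C)$$
(\cite{W}, \cite{L}). For instance, the Weyl algebra has no outer derivations
and no nontrivial deformations. For the skew field much less is known.
Lauritzen and Thomsen \cite[Example 8.2]{LT} show that $Q_X$ is a
Calabi--Yau algebra of dimension $2n$, so that $HH^i(Q_X)=HH_{2n-i}(Q_X)$.
Particular classes come from pseudodifferential symbols, such as the trace of
Adler \cite{Ad} and the logarithmic derivation of Kravchenko and Khesin
\cite{KK}. But as far as we know the following questions have been open even
for affine spaces.

\medskip
\noindent{\bf Q1}. What are the spaces $HH^i(Q_X)$? In particular, what are
the derivations and the first order deformations of $Q_X$?

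\noindent{\bf Q2}. Does every first order deformation of $Q_X$ extend to a
formal one?
\medskip

We answer the first question for all curves and the second one for all $X$.

Let $X$ be a curve and let $\cS$ be the set of isomorphism classes of simple
$D(X)$-modules. Denote by $\Div$ the vector space with basis $\cS$, and put
$$N=\bigoplus_{m\geq 1}\Big(\bigoplus_{S_1,\dots,S_m\in\cS}
\Ext^1(S_2,S_1)\otimes\Ext^1(S_3,S_2)\otimes\dots\otimes\Ext^1(S_1,S_m)
\Big)_{\Z/m},$$
where the subscript means coinvariants of the cyclic rotation. We prove that
$$HH^2(Q_X)=Q_X/[Q_X,Q_X]=N$$
and that there is an exact sequence
$$0\to H^1(X^{an},\C)\to HH^1(Q_X)\to \Div\oplus N\to 0.$$
For $X=\mathbb A^1$ this leads to a formula for an arbitrary derivation. It
is the sum of an inner derivation, a Hamiltonian derivation and a linear
combination of logarithmic ones (Theorem \ref{weyl}). These results are
special cases of a theorem on hereditary noetherian domains (Theorem
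\ref{main}), which also covers the quantum Weyl skew field. Its proof applies
Keller's localization theorem \cite{K1} to the category of torsion modules.

The last section treats varieties of any dimension. We show that a class in
$H^i(X^{an},\C)$ vanishes in $HH^i(Q_X)$ exactly when it vanishes on a
nonempty Zariski open set. We also show that $HH^i(Q_X)$ has the dimension of
the continuum for $1\leq i\leq 2n$, and that the answer to Q2 is positive for
$n=1$ and negative for $n\geq 2$. We do not obtain a full description of the
spaces $HH^i(Q_X)$ for $n\geq 2$.

\section{Preliminaries on Hochschild cohomology and differential operators}

\subsection{Hochschild cohomology}
All algebras are unital $\C$-algebras, and modules are right modules. We put
$A^e=A\otimes A^o$ and write $H^i(A,M)$, $H_i(A,M)$ for the Hochschild
cohomology and homology with coefficients in a bimodule $M$. For $M=A$ we
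write $HH^i(A)$, $HH_i(A)$. Chains and cochains are normalized.

We recall some facts from \cite{G1}, \cite{G2}. The space $HH^1(A)$ consists
of derivations modulo inner ones, and $HH^2(A)$ classifies first order
deformations. A class $\gamma\in HH^2(A)$ extends to a second order
deformation if and only if $[\gamma,\gamma]=0$. If $HH^3(A)=0$, then it
extends to all orders. The ring $HH^\bullet(A)$ is graded commutative, and
the bracket is a biderivation which in degree one is the commutator. Thus for
$a,b,c,d\in HH^1(A)$
\begin{equation}\label{schouten}
\pm[ab,cd]=[a,c]bd-[a,d]bc-[b,c]ad+[b,d]ac.
\end{equation}

Let $A\to B$ be a homomorphism which is flat on both sides. Tensoring a
projective bimodule resolution of $A$ with $B^e$ we get a projective
resolution of $B\otimes_AB$. So for a $B$-bimodule $M$
\begin{equation}\label{flat}
H^i(A,M)=\Ext^i_{B^e}(B\otimes_AB,M),
\end{equation}
and similarly for homology. The restriction $H^i(B,M)\to H^i(A,M)$ is induced
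by the multiplication $B\otimes_AB\to B$.

\begin{lemma}\label{loc}
Let $B$ be a two-sided Ore localization of $A$. Then $H^i(B,M)=H^i(A,M)$ and
$H_i(B,M)=H_i(A,M)$ for every $B$-bimodule $M$.
\end{lemma}

\begin{proof}
The homomorphism $A\to B$ is flat on both sides and $B\otimes_AB=B$.
\end{proof}

This defines the \emph{localization map} $HH^i(A)\to H^i(A,B)=HH^i(B)$.

\subsection{Differential operators}
Let $X$ be as in the introduction. We need the following known results.

\begin{thm}\label{known}
i) $D(X)$ is a simple noetherian domain of global dimension $n$
\cite[Chapter 15]{MR}.

ii) $D(X)$ has a finite resolution by finitely generated projective
bimodules, and $H^i(D(X),M)\simeq H_{2n-i}(D(X),M)$ naturally in $M$
(\cite{V}, \cite{Y}).

iii) $HH^i(D(X))\simeq H^i(X^{an},\C)$, compatibly with restriction to
affine open subsets (\cite{W}, \cite[Proposition 8.1]{L}).
\end{thm}

Let $W_n=D(\mathbb A^n)$ be the Weyl algebra, with generators $x_i$ and
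$y_i=\partial/\partial x_i$. Let $V$ be the span of the generators. The
operators $[z,\cdot]$, $z\in V$, on a $W_n$-bimodule $M$ commute with each
other. Their Koszul complex
\begin{equation}\label{koszul}
K^\bullet(M)=\Hom(\wedge^\bullet V,M)
\end{equation}
computes $H^\bullet(W_n,M)$ \cite{S}. The comparison map restricts a cochain
to $V$ and antisymmetrizes it.

Suppose that we are given an \'etale map
$(x_1,\dots,x_n):X\to\mathbb A^n$. Such a map exists after shrinking $X$,
which does not change $Q_X$. The vector fields $y_i$ lift to $X$, so
$W_n\subset D(X)$.

\begin{lemma}\label{etale}
The restriction $H^i(D(X),M)\to H^i(W_n,M)$ has a left inverse $p$, which is
natural in the $D(X)$-bimodule $M$.
\end{lemma}

\begin{proof}
Put $R=\mathcal O(X)$ and $D=D(X)$. We have
$D=R\otimes_{\C[x]}W_n=W_n\otimes_{\C[x]}R$, so $D$ is flat over $W_n$ on
both sides. By \eqref{flat} it suffices to split the map of bimodules
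$D\otimes_{W_n}D\to D$.

Let $e=\sum u_k\otimes v_k\in R\otimes_{\C[x]}R$ be the idempotent of the
diagonal, and let $\bar e$ be its image in $D\otimes_{W_n}D$. Then
$\sum u_kv_k=1$, and $\bar e$ commutes with $R$. The commutator
$[y_j,\bar e]$ is the image of
$$\sum y_j(u_k)\otimes v_k+u_k\otimes y_j(v_k).$$
This is the value at $e$ of a derivation of the commutative ring
$R\otimes_{\C[x]}R$. It vanishes because $e$ is idempotent. Hence $\bar e$
commutes with $D$, and $a\mapsto a\bar e$ is the required splitting.
\end{proof}

\section{Review of Keller's localization theorem}

The Hochschild complex of a small dg category $\cC$ is spanned by chains
$a_0[a_1|\dots|a_m]$ of cyclically composable morphisms. Such a chain has
homological degree $m-\sum\deg a_i$. The complex carries the Connes operator
$B$, which raises the degree by one. For an algebra, $B$ sends the class of
$f$ in $HH_0$ to the class $df$ of $1\otimes f$ in $HH_1$. For an invertible
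element $g$ we denote by $\dlog g$ the class of $g^{-1}\otimes g$.

\begin{thm}[\cite{K1}, {\cite[Section 5]{K2}}]\label{keller}
i) A dg functor which induces an equivalence of perfect derived categories
induces an isomorphism on $HH_\bullet$.

ii) Let $\cC'\to\cC\to\cC''$ be dg functors such that
$\Perf(\cC')\to\Perf(\cC)$ is fully faithful with Verdier quotient
$\Perf(\cC'')$. Then there is a long exact sequence
$$\dots\to HH_i(\cC')\to HH_i(\cC)\to HH_i(\cC'')\to HH_{i-1}(\cC')\to\dots$$
Its maps commute with $B$ up to sign.
\end{thm}

We also use the Dennis trace $K_i\to HH_i$. It maps the localization sequence
in $K$-theory to the above sequence, since it is a morphism of localizing
invariants \cite{CT}. On $K_0$ it sends an object to the class of its
identity morphism, and we denote it by $\ch$. On $K_1$ of an algebra it sends
a unit $g$ to $\dlog g$.

\section{Hochschild homology of the skew field of a hereditary domain}

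Let $A$ be a left and right noetherian hereditary domain which is not a skew
field, and let $Q$ be its skew field of fractions. A finitely generated
$A$-module is torsion if and only if it has finite length
\cite[Chapter 5]{MR}. Let $\cS$ be the set of isomorphism classes of simple
$A$-modules.

\begin{defn}
We call $A$ a \emph{split hereditary domain} if, in addition,
$\End_A(S)=\C$ for all $S\in\cS$.
\end{defn}

The last condition is automatic when $A$ has countable dimension. Indeed,
$\End_A(S)$ is then a division algebra of at most countable dimension over
$\C$.

\begin{defn}
Let $\Div(A)$ be the vector space with basis $\cS$. For $0\neq a\in A$ let
$\dv a\in\Div(A)$ be the sum of the composition factors of $A/aA$. For
$m\geq1$ put
$$T_m=\bigoplus_{S_1,\dots,S_m\in\cS}
\Ext^1_A(S_2,S_1)\otimes\Ext^1_A(S_3,S_2)\otimes\dots\otimes
\Ext^1_A(S_1,S_m).$$
Let $\sigma$ be the cyclic permutation of the factors, without signs. The
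\emph{space of necklaces} of $A$ is
$$N(A)=\bigoplus_{m\geq 1}T_m/(1-\sigma)T_m.$$
\end{defn}

Each simple module is a perfect complex, so we have a linear map
$\ch:\Div(A)\to HH_0(A)$.

\begin{thm}\label{main}
Let $A$ be a split hereditary domain. Then $HH_i(A)=HH_i(Q)$ for $i\geq2$,
and there is an exact sequence
\begin{multline*}
0\to HH_1(A)\to HH_1(Q)\xrightarrow{\res_1}\Div(A)\oplus N(A)\\
\xrightarrow{(\ch,0)}HH_0(A)\to HH_0(Q)\xrightarrow{\res_0}N(A)\to 0.
\end{multline*}
For $f\in Q$ and $0\neq a\in A$ we have
$$\res_1(df)=(0,\res_0f),\qquad \res_1(\dlog a)=(\dv a,0).$$
\end{thm}

The proof is given in the next section. Here is the main consequence.

\begin{cor}\label{curve}
Let $X$ be a smooth affine curve and $A=D(X)$. Then $HH^0(Q_X)=\C$,
$HH^i(Q_X)=0$ for $i>2$,
$$HH^2(Q_X)\simeq Q_X/[Q_X,Q_X]\simeq N(A),$$
and there is an exact sequence
$$0\to H^1(X^{an},\C)\to HH^1(Q_X)\to\Div(A)\oplus N(A)\to0.$$
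Every first order deformation of $Q_X$ extends to a formal one.
\end{cor}

\begin{proof}
By Theorem \ref{known}, $A$ is a split hereditary domain and
$HH_i(A)=H^{2-i}(X^{an},\C)$. In particular $HH_0(A)=0$, because $X$ is
affine. Lemma \ref{loc} and Theorem \ref{known},ii) give
$HH^i(Q_X)\simeq HH_{2-i}(Q_X)$. Now apply Theorem \ref{main}. The last
assertion holds because $HH^3(Q_X)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\cT$ be the dg category of perfect complexes of $A$-modules with torsion
cohomology.

\medskip
\noindent{\it Step 1. The long exact sequence.}
Since $A$ is noetherian and hereditary, $\Perf(A)$ is the bounded derived
category of finitely generated $A$-modules. The Serre quotient of the
category of these modules by the torsion ones is the category of finite
dimensional $Q$-modules. Hence $\Perf(Q)$ is the Verdier quotient of
$\Perf(A)$ by $\cT$ \cite{Mi}. Theorem \ref{keller} gives an exact sequence
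\begin{equation}\label{les}
\dots\to HH_i(\cT)\to HH_i(A)\to HH_i(Q)\to HH_{i-1}(\cT)\to\dots
\end{equation}

\medskip
\noindent{\it Step 2. A small model of $\cT$.}
For each $S\in\cS$ choose a resolution $P_S=(P_S^{-1}\to P_S^0)$ by finitely
generated projective modules. The complex $\Hom^\bullet(P_S,P_T)$ lives in
degrees $-1,0,1$. So every morphism of degree one is closed, and the
composition of two such morphisms is zero. Choose a subspace
$E(S,T)\subset\Hom^1(P_S,P_T)$ which maps isomorphically onto
$\Ext^1_A(S,T)$.

The spaces $E(S,T)$ and the identity morphisms span a dg subcategory
$\cE\subset\cT$ with objects $P_S$ and with zero differential. We have
$\Hom_A(S,T)=0$ for $S\neq T$ and $\End_A(S)=\C$. Therefore the inclusion
$\cE\subset\cT$ is a quasi-isomorphism on morphism complexes. The objects
$P_S$ generate $\cT$, because finitely generated torsion modules have finite
length. Hence $HH_\bullet(\cT)=HH_\bullet(\cE)$ by Theorem \ref{keller},i).

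\medskip
\noindent{\it Step 3. The homology of $\cE$.}
This is a graded version of the computation for algebras with radical square
zero \cite{Ci}. In a normalized chain $a_0[a_1|\dots|a_m]$ of $\cE$ the
morphisms $a_1,\dots,a_m$ have degree one. So the chain has homological
degree $0$ if $a_0$ is an identity, and degree $-1$ if $a_0$ has degree one.
Thus the Hochschild complex has only two terms,
$$C_0=\Div(A)\oplus\bigoplus_{m\geq1}T_m,\qquad
C_{-1}=\bigoplus_{m\geq1}T_m.$$
Here $S\in\Div(A)$ corresponds to the identity of $P_S$. The tensor
$a_1\otimes\dots\otimes a_m$ corresponds to $1[a_1|\dots|a_m]$ in $C_0$ and
to $a_1[a_2|\dots|a_m]$ in $C_{-1}$.

All products $a_ia_{i+1}$ vanish. Each $a_i$ is even after the shift of
degree, so rotations produce no Koszul signs. Hence, up to an overall sign,
the differential is
$$1[a_1|\dots|a_m]\mapsto a_1[a_2|\dots|a_m]-a_m[a_1|\dots|a_{m-1}].$$
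That is, it equals $1-\sigma$ on $T_m$, and it is zero on $\Div(A)$. In the
same way $B:C_{-1}\to C_0$ equals $1+\sigma+\dots+\sigma^{m-1}$ on $T_m$. In
characteristic zero this operator identifies coinvariants with invariants. So
we obtain
$$HH_{-1}(\cT)=N(A),\qquad HH_0(\cT)=\Div(A)\oplus B(N(A)),$$
the operator $B$ is injective on $N(A)$, and all other homology groups
vanish.

\medskip
\noindent{\it Step 4. The maps.}
Substitute these groups in \eqref{les}, and identify $B(N(A))$ with $N(A)$.
We get the isomorphisms for $i\geq2$ and a six term exact sequence. The map
$HH_0(\cT)\to HH_0(A)$ equals $\ch$ on $\Div(A)$. It vanishes on $B(N(A))$,
since it commutes with $B$ and $HH_{-1}(A)=0$.

The boundary map commutes with $B$ up to sign, which gives
$\res_1(df)=(0,\pm\res_0f)$. The boundary map $K_1(Q)\to K_0(\cT)$ sends
$a$ to $\pm[A/aA]$, and $[A/aA]$ is the sum of the classes of the composition
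factors. Applying the Dennis trace we get $\res_1(\dlog a)=(\pm\dv a,0)$. The
signs do not depend on $f$ and $a$, and we remove them by changing the signs
of the two components of $\res_1$. This proves the theorem. \qed

\section{Examples}

\subsection{The affine line}
Let $A=\C[x]$. The simple modules correspond to points $c\in\C$. Each has a
one dimensional space of self-extensions, and there are no other extensions.
So $N(A)$ has a basis indexed by the pairs $(c,m)$ with $m\geq1$. This agrees
with the basis $(x-c)^{-m}$ of $\C(x)/\C[x]$. Thus Theorem \ref{main}
generalizes the decomposition into partial fractions.

\subsection{The first Weyl skew field}
Let $A=W_1=\C\langle x,y\rangle/(yx-xy-1)$ and $Q=Q_{\mathbb A^1}$. We
describe the derivations of $Q$ by means of cyclic derivatives, as Kontsevich
\cite{Ko} does for symplectic derivations of a free algebra.

For a word $a$ in $x,y$, a letter $z\in\{x,y\}$ and $m\in Q$ put
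$$a_z(m)=\sum_{a=uzv}vmu,$$
where the sum is over the occurrences of $z$ in $a$. Extend this by linearity
to noncommutative polynomials, and represent each element of $A$ by such a
polynomial. The Koszul complex for $H_\bullet(A,Q)$ is
$$Q\to Q\oplus Q\to Q,\qquad m\mapsto([m,y],[x,m]),\quad
(r,s)\mapsto[r,x]+[s,y].$$
The Hochschild chain $m\otimes a$ corresponds to $(a_x(m),a_y(m))$. A pair
$(r,s)$ is a cycle exactly when $x\mapsto-s$, $y\mapsto r$ defines a
derivation $A\to Q$. It is a boundary exactly when this derivation is inner.
A derivation $A\to Q$ extends uniquely to $Q$. So we have an explicit
isomorphism $HH_1(Q)\simeq HH^1(Q)$.

For $0\neq a\in A$ the class $\dlog a$ gives the \emph{logarithmic}
derivation
$$L_a(x)=-a_y(a^{-1}),\qquad L_a(y)=a_x(a^{-1}).$$
Let $f=ab^{-1}$ with $a,b\in A$. Taking the boundary of
$b^{-1}\otimes f\otimes b$ we see that $df$ is represented by
$b^{-1}\otimes a-b^{-1}f\otimes b$. It gives the \emph{Hamiltonian}
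derivation
$$H_f(x)=-a_y(b^{-1})+b_y(b^{-1}f),\qquad
H_f(y)=a_x(b^{-1})-b_x(b^{-1}f).$$
Different choices change $L_a$ and $H_f$ by inner derivations.

\begin{thm}\label{weyl}
i) Every derivation of $Q$ has the form
$$[g,\cdot]+H_f+\sum_{i=1}^kc_iL_{a_i},\qquad
f,g\in Q,\quad c_i\in\C,\quad 0\neq a_i\in A.$$
It is inner if and only if $\res_0f=0$ and $\sum c_i\dv a_i=0$.

ii) For a first order deformation of $Q$ choose lifts of $x,y$ and write
$yx-xy=1+tf$. Then $\res_0f$ does not depend on the lifts. This defines a
bijection between the isomorphism classes of first order deformations and
$N(A)$.

iii) For $f\in Q$ the following are equivalent: $\res_0f=0$; $f$ is a sum of
commutators; $f=[r,x]+[s,y]$ for some $r,s\in Q$.
\end{thm}

\begin{proof}
We have $HH_0(A)=HH_1(A)=0$, so $\res_0$ and $\res_1$ are isomorphisms. This
gives iii), since $HH_0(Q)=H_0(A,Q)=Q/([x,Q]+[y,Q])$. By \eqref{koszul} the
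same quotient is $H^2(A,Q)=HH^2(Q)$, a cocycle $\phi$ being sent to
$\phi(y,x)-\phi(x,y)$. This gives ii).

By the formulas in Theorem \ref{main}, the derivation in i) is mapped by
$\res_1$ to $(\sum c_i\dv a_i,\res_0f)$. It remains to see that the elements
$\dv a$ span $\Div(A)$. By \cite{Qu} the rank identifies $K_0(A)$ with $\Z$.
So the map $K_0(\cT)\to K_0(A)$ is zero, and $K_1(Q)$ maps onto $K_0(\cT)$,
which is the free abelian group on $\cS$. Finally, $K_1(Q)$ is a quotient of
$Q^\times$, and this group is generated by the nonzero elements of $A$.
\end{proof}

\begin{example}
We have $\Ext^1_A(A/aA,A/bA)=A/(Aa+bA)$. Hence the simple modules $A/xA$ and
$A/yA$ have no self-extensions, and the space of extensions between them is
one dimensional in each direction. These two modules alone contribute a
necklace of every even length, so they give infinitely many independent
deformations of $Q$.
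\end{example}

\subsection{The quantum Weyl skew field}
Let $A=\C\langle x^{\pm1},y^{\pm1}\rangle/(yx-qxy)$, where $q\in\C^\times$ is
not a root of unity. This is a hereditary noetherian domain \cite{MP} of
countable dimension. It is a twisted group algebra of $\Z^2$, so
$H^\bullet(A,M)$ and $H_\bullet(A,M)$ are the cohomology and homology of
$\Z^2$ acting on $M$ by conjugation. Therefore $HH^i(Q)\simeq HH_{2-i}(Q)$.
Also $HH_\bullet(A)=H_\bullet(\Z^2,\C)$, since $\Z^2$ acts on each
nonconstant monomial by a nontrivial character.

Expand the elements of $Q$ in iterated Laurent series in $x,y$. The constant
term is invariant under conjugation by $x$ and $y$. Hence
$HH_0(A)\to HH_0(Q)$ is injective, and Theorem \ref{main} gives exact
sequences
$$0\to\C^2\to HH^1(Q)\to\Div(A)\oplus N(A)\to0,$$
$$0\to\C\to HH^2(Q)\to N(A)\to0.$$

\section{Varieties of arbitrary dimension}

In this section $X$ has any dimension $n\geq1$, and $Q=Q_X$.

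\subsection{Classes coming from $D(X)$}

\begin{thm}\label{derham}
A class $\alpha\in H^i(X^{an},\C)=HH^i(D(X))$ maps to zero in $HH^i(Q)$ if
and only if it vanishes on a nonempty Zariski open subset of $X$.
\end{thm}

\begin{proof}
The localization map factors through $HH^i(D(U))$ for every nonempty
principal open set $U$. So the condition is sufficient.

For the converse we shrink $X$ and choose \'etale coordinates. Put $F=\C(X)$
and $D_F=\varinjlim D(U)=F[y_1,\dots,y_n]$. Then $D_F\subset Q\subset\Psi$,
where
$$\Psi=F((y_1^{-1}))\dots((y_n^{-1}))$$
is the skew field of iterated pseudodifferential symbols. Write its elements
as $\sum a_ky^k$, with $k\in\Z^n$ and $a_k\in F$. The operator $[y_j,\cdot]$
differentiates the coefficients by $x_j$, and $[x_j,\cdot]$ is minus the
formal derivative by $y_j$.

Define $r:K^\bullet(\Psi)\to\Omega^\bullet_F$ as follows: restrict a cochain
to the span of $y_1,\dots,y_n$ and take the coefficient of $y^0$. This is a
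map of complexes. The subcomplex $K^\bullet(D_F)$ is the de Rham complex of a
polynomial ring over $F$. By the Poincar\'e lemma the restriction of $r$ to
it is a quasi-isomorphism. Hence $H^i(W_n,D_F)\to H^i(W_n,Q)$ is injective.
By Lemma \ref{etale} the map $H^i(D(X),D_F)\to H^i(D(X),Q)$ is injective as
well.

So if $\alpha$ vanishes in $HH^i(Q)$, then it vanishes in $H^i(D(X),D_F)$. By
Theorem \ref{known} and Lemma \ref{loc} this space is
$\varinjlim H^i(U^{an},\C)$.
\end{proof}

\begin{cor}
A first order deformation of $D(X)$ becomes trivial over $Q$ if and only if
its class in $H^2(X^{an},\C)$ is a linear combination of classes of divisors.
\end{cor}

\begin{proof}
The kernel of $H^2(X^{an},\C)\to H^2(U^{an},\C)$ is spanned by the classes of
the components of $X\setminus U$ of codimension one.
\end{proof}

\subsection{A family of derivations}
Shrink $X$ and choose \'etale coordinates $x_1,\dots,x_n$ which vanish at a
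point $o\in X$. Let $\Phi$ be the Malcev--Neumann skew field \cite{N} of
series
$$\sum_{k\in\Z^n}f_k(\theta)x^k,\qquad f_k\in\C(\theta_1,\dots,\theta_n),$$
whose support is well ordered for the lexicographic order. The multiplication
is given by $x^kf(\theta)=f(\theta-k)x^k$, so that
$[\theta_i,x^k]=k_ix^k$. Send a function to its Taylor series at $o$, and
send $y_i$ to $x_i^{-1}\theta_i$. This defines a homomorphism $D(X)\to\Phi$.
It is injective because $D(X)$ is simple. Hence $Q\subset\Phi$, and
$\theta_i=x_iy_i\in Q$. Restriction of cochains gives a ring homomorphism
$$\pi:HH^\bullet(Q)\to H^\bullet(W_n,\Phi).$$

Let $\lambda_i$ be the derivation of $\Phi$ which applies
$\partial/\partial\theta_i$ to the coefficients. It kills $\mathcal O(X)$,
and $\lambda_i(y_j)=\delta_{ij}x_i^{-1}$. So it preserves $Q$.

For $h\in\C(t)$ define $h_j\in\C(t)$, $j\in\Z$, by $h_0=0$ and
$h_{j+1}(t)=h_j(t)+h(t-j)$. Then $h_{j+l}(t)=h_j(t)+h_l(t-j)$. This identity
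says that
$$\nu_i^h\Big(\sum f_kx^k\Big)=\sum h_{k_i}(\theta_i)f_kx^k$$
is a derivation of $\Phi$. It kills $x_j$ and $y_j$ for $j\neq i$, and
\begin{equation}\label{nu}
\nu_i^h(x_i)=h(\theta_i)x_i,\quad \nu_i^h(y_i)=-h(\theta_i+1)y_i,\quad
[\lambda_j,\nu_i^h]=\delta_{ij}\nu_i^{h'}.
\end{equation}
Thus $\nu_i^h$ maps $W_n$ into $Q$. We correct it to obtain a derivation of
$Q$.

\begin{lemma}\label{lift}
There is $g\in\Phi$ such that $\mu_i^h=\nu_i^h+[g,\cdot]$ preserves $Q$. In
$H^1(W_n,\Phi)$ we have
$$\pi(\mu_i^h)=\nu_i^h,\qquad
\pi([\lambda_j,\mu_i^h])=\delta_{ij}\nu_i^{h'}.$$
\end{lemma}

\begin{proof}
The restriction of $\nu_i^h$ to $W_n$ defines a class $\xi\in H^1(W_n,Q)$.
Take $p$ as in Lemma \ref{etale}, and let $\mu$ be a derivation of $Q$ which
represents $p(\xi)\in H^1(D(X),Q)=HH^1(Q)$. The image of $\xi$ in
$H^1(W_n,\Phi)$ is the restriction of the class of
$\nu_i^h:D(X)\to\Phi$. Since $p$ is a natural left inverse of the
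restriction, $\mu$ and $\nu_i^h$ have the same class in
$H^1(D(X),\Phi)=H^1(Q,\Phi)$. This gives $g$ and the first formula. The second
one follows from \eqref{nu}, because
$[\lambda_j,\mu_i^h]=[\lambda_j,\nu_i^h]+[\lambda_j(g),\cdot]$.
\end{proof}

\subsection{Discrete residues}
To detect products of these classes we use the discrete residues from the
theory of rational summation (\cite{Ab}, \cite{CS}). Let $F$ be a field
containing $\C$, and let $a\in\C$, $m\geq1$. For $h\in F(t)$ put
$$\rho_{a,m}(h)=\sum_{c\in a+\Z}
\big(\text{coefficient of $(t-c)^{-m}$ in the expansion of $h$ at $c$}\big).$$
The sum is finite. The map $\rho_{a,m}$ is $F$-linear, is invariant under
$t\mapsto t+1$, and commutes with the automorphisms of $F$ over $\C$.

\begin{lemma}\label{top}
There is a linear functional $I_{a,m}$ on $H^{2n}(W_n,\Phi)$ such that for
all $g_1,\dots,g_n\in\C(t)$
$$I_{a,m}(\lambda_1\cup\nu_1^{g_1}\cup\dots\cup\lambda_n\cup\nu_n^{g_n})
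=\rho_{a,m}(g_1)\rho_{0,1}(g_2)\cdots\rho_{0,1}(g_n).$$
\end{lemma}

\begin{proof}
Apply $\rho_{a,m}$ in the variable $\theta_1$, and then $\rho_{0,1}$ in each
of the variables $\theta_2,\dots,\theta_n$. We get a functional $\rho$ on
$\C(\theta_1,\dots,\theta_n)$ which is invariant under integral translations.
Define $\tau:\Phi\to\C$ by $\tau(\sum f_kx^k)=\rho(f_0)$.

Let $e_i$ be the standard basis of $\Z^n$. For $\varphi=\sum f_kx^k$ the
coefficients of $x^0$ in $[x_i,\varphi]$ and in $[y_i,\varphi]$ are
$$f_{-e_i}(\theta-e_i)-f_{-e_i}(\theta)\qquad\text{and}\qquad
(\theta_i+1)f_{e_i}(\theta+e_i)-\theta_if_{e_i}(\theta).$$
Both are killed by $\rho$. So $\tau$ vanishes on $[V,\Phi]$. Put
$(z_1,\dots,z_{2n})=(y_1,x_1,\dots,y_n,x_n)$. By \eqref{koszul} the formula
$$I_{a,m}(\phi)=\tau\Big(\sum_w\sgn(w)\,\phi(z_{w(1)},\dots,z_{w(2n)})\Big),$$
where $w$ runs over all permutations, defines a functional on
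$H^{2n}(W_n,\Phi)$.

Among the generators, $\lambda_i$ is nonzero only on $y_i$. Among
$x_1,\dots,x_n$, the derivation $\nu_i^{g_i}$ can be nonzero only on $x_i$.
So for the given cup product only $w=1$ contributes. Its contribution is
$$\prod_i x_i^{-1}g_i(\theta_i)x_i=\prod_ig_i(\theta_i+1).$$
Applying $\tau$ we obtain the formula.
\end{proof}

\subsection{Obstructed deformations}

\begin{thm}\label{obstr}
i) $HH^0(Q)=\C$ and $HH^i(Q)=0$ for $i>2n$. For $1\leq i\leq2n$ the dimension
of $HH^i(Q)$ is the continuum.

ii) If $n=1$, then every first order deformation of $Q$ extends to a formal
one. If $n\geq2$, then some first order deformation of $Q$ does not extend to
the second order.
\end{thm}

\begin{proof}
Write $\mu_i$ for $\mu_i^{1/t}$. We use the same letter for a derivation of
$Q$ and for its class.

i) If $z\in Q$ is central, then $\{a\in D(X)\mid za\in D(X)\}$ is a nonzero
two-sided ideal. So $z$ lies in the center of $D(X)$, which is $\C$. By
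Lemma \ref{loc} and Theorem \ref{known},ii), the space $HH^i(Q)$ vanishes for
$i>2n$ and is always a subquotient of a finite sum of copies of $Q$. Thus its
dimension is at most the continuum.

Let $\omega_1,\dots,\omega_{2n-1}$ be the classes
$\lambda_1,\lambda_2,\mu_2,\dots,\lambda_n,\mu_n$. Let $b$ run over a set of
representatives of $\C/\Z$, and put
$$\eta_b=\mu_1^{1/(t-b)}\omega_1\cdots\omega_{i-1}\in HH^i(Q).$$
By graded commutativity and Lemmas \ref{lift} and \ref{top}, for two
representatives $a,b$ we have
$$I_{a,1}\,\pi(\eta_b\,\omega_i\cdots\omega_{2n-1})=\pm\delta_{ab}.$$
Hence the classes $\eta_b$ are linearly independent.

ii) The case $n=1$ is contained in Corollary \ref{curve}. Let $n\geq2$ and put
$$\alpha=\lambda_1\lambda_2,\qquad\beta=\mu_1\mu_2,\qquad
\omega=\lambda_3\mu_3\cdots\lambda_n\mu_n.$$
Expand $[\alpha,\beta]$ by \eqref{schouten} and multiply by $\lambda_1$. Since
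$\lambda_1^2=0$, only two terms remain:
$$\pm\lambda_1[\alpha,\beta]\,\omega=
\lambda_1[\lambda_1,\mu_1]\lambda_2\mu_2\,\omega
-\lambda_1[\lambda_1,\mu_2]\lambda_2\mu_1\,\omega.$$
By Lemma \ref{lift}, $\pi([\lambda_1,\mu_2])=0$ and
$\pi([\lambda_1,\mu_1])=\nu_1^{-1/t^2}$. So Lemma \ref{top} gives
$$I_{0,2}\,\pi(\lambda_1[\alpha,\beta]\,\omega)=\pm\rho_{0,2}(-t^{-2})\neq0.$$
Hence $[\alpha,\beta]\neq0$. The bracket is symmetric on $HH^2(Q)$, so
$[\gamma,\gamma]\neq0$ for at least one $\gamma$ among $\alpha$, $\beta$ and
$\alpha+\beta$. The corresponding deformation does not extend to the second
order.
\end{proof}

\end{document}
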